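# A short proof of the Ferraty–Mas–Vieu theorem on functional kernel regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraty, Mas and Vieu found the exact leading terms of the bias and variance of the Nadaraya–Watson estimator with a functional covariate. We prove their theorem, under their hypotheses, from one elementary inequality. The estimator differs from an explicit sum of independent variables by $O(1/\lambda)$ in $L^2$, where $\lambda$ is the expected number of observations in the window. The same inequality settles asymptotic normality. Their central limit theorem is false as printed, and we give necessary and sufficient conditions for its conclusion.

## 1. The theorem

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, where $X$ takes values in a separable Banach space and
$$Y=r(X)+\varepsilon,\qquad E[\varepsilon\mid X]=0,\qquad E[\varepsilon^2\mid X]=\sigma^2(X)<\infty .$$
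Fix a point $\chi$. Put $D=\|X-\chi\|$, $D_i=\|X_i-\chi\|$, and
$$F(t)=P(D\le t),\qquad \varphi(t)=E[r(X)-r(\chi)\mid D=t].$$
For a kernel $K$ and a bandwidth $h=h_n$, the estimator of $r(\chi)$ is
$$\hat r=\frac{\sum_i W_iY_i}{\sum_i W_i},\qquad W_i=K(D_i/h).$$
Write $W=K(D/h)$ and $\lambda=nF(h)$. The hypotheses of Ferraty, Mas and Vieu [6] are the following.

- **H0.** The functions $r$ and $\sigma^2$ are continuous near $\chi$, and $F(0)=0$.
- **H1.** $\varphi'(0)$ exists.
- **H2.** $h\to0$ and $\lambda\to\infty$. The kernel is supported on $[0,1]$, has a continuous derivative $K'\le0$ on $[0,1)$, and satisfies $K(1)>0$.
- **H3.** For each $t\in[0,1]$, $F(ht)/F(h)\to\tau_0(t)$ as $h\to0$.

Two conventions are needed for the statement to make sense. First, we set $\hat r=0$ when all weights vanish; any other fixed value would do. Second, $K$ is left-continuous at $1$, as is used in the proof of [6, Lemma 2]. Otherwise, for a continuous $F$, changing the single value $K(1)$ would change the constants below but not the estimator.

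Define
$$M_j=G_j(1)-\int_0^1G_j'(t)\,\tau_0(t)\,dt,\qquad G_0(t)=tK(t),\quad G_1=K,\quad G_2=K^2,$$
and
$$B_n=\varphi'(0)\frac{M_0}{M_1}\,h,\qquad v^2=\sigma^2(\chi)\frac{M_2}{M_1^2}.$$

**Theorem 1** ([6, Theorem 1]). *Under H0–H3,*
$$E\hat r-r(\chi)=B_n+O(1/\lambda)+o(h),\qquad \operatorname{Var}\hat r=\frac{v^2}{\lambda}+o(1/\lambda).$$

## 2. Previous work and what is new

The difficulty in Theorem 1 is the random denominator. The delta method controls its effect in probability, but a variance formula needs control in $L^2$. Only two conditional moments of $Y$ are available, and $\lambda$ may grow arbitrarily slowly.

**The original proof.** The proof in [6] uses five lemmas and two separate expansions of the ratio, one for the mean and one for the variance. The variance expansion, including its $o(1/\lambda)$ remainder, is not proved there. It is taken from Collomb's finite-dimensional work [2], with the remark that it extends to the functional setting. The expansion of the mean has a remainder that contains $\hat r$ itself, and its bound [6, Lemma 3] is given without details.

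**Other approaches.**

- Doukhan and Lang [5] develop Collomb's method into general $L^p$ bounds for ratios. They bound the ratio by $\max_i|Y_i|$, and then use Hölder's inequality, interpolation and a maximal inequality of Pisier. For $p=2$ this requires a moment of $Y$ of some order $q>2$ and introduces a factor $n^{1/q}$.
- Delsol [4] and [5, Corollary 1] obtain exact asymptotic moments from a limit law. This route cannot give Theorem 1 under H0–H3 alone. In Example 2 below, the normalized error tends to $0$ in probability while its variance tends to $1$.
- Masry [10], Chowdhury and Chaudhuri [1], and Schafgans and Zinde-Walsh [11] prove central limit theorems in related settings. Geenens [7] studies moments of all orders.

The only earlier proof of Theorem 1 under H0–H3 alone that I know is that of [6]. My detailed comparison is with [5] and [6]; I have not examined the other works in full.

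**What is new.**

1. We prove a finite-sample $L^2$ linearization of $\hat r$, with an explicit constant, from conditional second moments only (the Lemma in Section 3).
2. Both parts of Theorem 1 follow from it at once. The proof imports no expansion of a ratio. It needs no truncation, tail bound, inverse moment, maximal inequality or limit law.
3. We determine exactly when the central limit theorem [6, Theorem 2] holds, and show by two examples that its printed hypotheses do not suffice.

**Credit.** The algebraic identity (1) below is classical. Its first-order form underlies the bias formula of Hartley and Ross [8], and its second-order form is the expansion of $1/(1-z)$ used in [2, 5, 6]. Remainder bounds for the ratio estimator of survey sampling are in [3]. The observation that $\hat r$ is a convex combination is used in [5], and the evaluation (5) of the constants is the integration by parts of [6].

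The simplification lies in how the remainder is estimated. We centre the responses first, condition on the design instead of taking a maximum, and replace Hölder's inequality by one exact computation of a mixed moment.

## 3. Proof of Theorem 1

Multiplying $K$ by a positive constant changes none of $\hat r$, $B_n$, $v^2$. So we assume $K(0)=1$, which gives $0\le W\le1$. Write $\|Z\|_2=(EZ^2)^{1/2}$ and put
$$s=nEW,\qquad \theta=\frac{E[WY]}{EW},\qquad L=\frac1s\sum_{i=1}^nW_i(Y_i-\theta).$$
By the choice of $\theta$, the summands of $L$ are centred.

The following lemma holds for any weights $W_i=w(X_i)\in[0,1]$ with $WY$ integrable.

**Lemma.** *Suppose that $s\ge1$, that $|\theta|\le C$, and that $E[(Y-\theta)^2\mid X]\le C^2$ on $\{W>0\}$. Then*
$$\|\hat r-\theta-L\|_2\le \frac{4C}{s}.$$

*Proof.* Let $\Delta=\hat r-\theta$ and $U=1-s^{-1}\sum_iW_i$. Then $(1-U)\Delta=L$; if all weights vanish, both sides are $0$. Multiplying by $1+U$ gives
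$$\Delta-L=UL+U^2\Delta. \tag{1}$$

Condition on $X_1,\dots,X_n$. This fixes $U$ and the weights. Then $\Delta$ is either $-\theta$ or a fixed convex combination of those $Y_i-\theta$ for which $W_i>0$. By convexity of the square, $E[\Delta^2\mid X_1,\dots,X_n]\le C^2$. Hence (1) gives
$$\|\Delta-L\|_2\le\|UL\|_2+C\,\|U^2\|_2. \tag{2}$$

One computation bounds both terms. We have $U=\sum_ib_i$, where the variables $b_i=(EW-W_i)/s$ are centred and satisfy
$$|b_i|\le 1/s,\qquad nEb_1^2\le nEW^2/s^2\le 1/s .$$
Let $A=\sum_ia_i$, where $a_i=a(X_i,Y_i)$ is centred and square integrable. In the expansion of $E[U^2A^2]$, a term $E[b_ib_ja_ka_l]$ vanishes if some index occurs exactly once. Using $(Ea_1b_1)^2\le Ea_1^2\,Eb_1^2$, we get
$$
\begin{aligned}
E[U^2A^2]&=nE[a_1^2b_1^2]+n(n-1)\big(Ea_1^2\,Eb_1^2+2(Ea_1b_1)^2\big)\\
&\le nEa_1^2\Big(\frac1{s^2}+\frac3s\Big)\le\frac4s\,EA^2 .
\end{aligned}\tag{3}
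$$
Take $A=L$ and then $A=U$. Since $EL^2\le C^2nEW^2/s^2\le C^2/s$ and $EU^2\le1/s$, we obtain
$$\|UL\|_2\le 2C/s,\qquad \|U^2\|_2\le2/s. \tag{4}$$
Insert these bounds in (2). ∎

*Proof of Theorem 1.* For $j=0,1,2$, the derivative $G_j'$ is integrable because $K$ is monotone and bounded on $[0,1]$, and
$$G_j(D/h)=G_j(1)\,\mathbf 1\{D\le h\}-\int_0^1G_j'(t)\,\mathbf 1\{D\le ht\}\,dt .$$
Take expectations and divide by $F(h)$. By H3 and dominated convergence,
$$\frac{E[WD]}{hF(h)}\to M_0,\qquad \frac{EW}{F(h)}\to M_1,\qquad \frac{EW^2}{F(h)}\to M_2. \tag{5}$$
Since $M_1\ge K(1)>0$, we have $s\sim M_1\lambda\to\infty$.

Continuity of $r$ at $\chi$ and of $\varphi$ at $0$ gives $\varphi(0)=0$. So H1 gives $\varphi(D)=\varphi'(0)D+o(h)$ uniformly on $\{D\le h\}$. By (5),
$$\theta-r(\chi)=\frac{E[W\varphi(D)]}{EW}=B_n+o(h). \tag{6}$$
In particular $\theta\to r(\chi)$. By H0, uniformly on $\{D\le h\}$,
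$$E[(Y-\theta)^2\mid X]=\sigma^2(X)+(r(X)-\theta)^2\to\sigma^2(\chi).$$
This has two consequences. First, by (5),
$$EL^2=\big(\sigma^2(\chi)+o(1)\big)\frac{nEW^2}{s^2}=\frac{v^2+o(1)}{\lambda}. \tag{7}$$
Second, the Lemma applies for all large $n$ with a fixed $C$, so
$$\hat r=\theta+L+R,\qquad \|R\|_2=O(1/\lambda). \tag{8}$$

Adding $R$ to a random variable changes its mean and its standard deviation by at most $\|R\|_2$. Therefore
$$E\hat r=\theta+O(1/\lambda),\qquad \sqrt{\operatorname{Var}\hat r}=\|L\|_2+O(1/\lambda).$$
With (6) and (7), these are the two assertions of the theorem. ∎

**Remark.** The proof uses $K(1)>0$ only to ensure $M_1>0$. So whenever $M_1>0$, it also covers the kernel $K(t)=1-t^2$, which is used in the numerical work of [6] but excluded by H2.

## 4. Asymptotic normality

Assume $\sigma^2(\chi)>0$. Then $v>0$, since $M_2\ge K(1)^2$. Let $N=\#\{i:D_i\le h\}$, which is written $n\widehat F(h)$ in [6]. Theorem 2 of [6] asserts that
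$$T_n:=\frac{\sqrt N\,\big(\hat r-r(\chi)-B_n\big)}{v}\ \Rightarrow\ \mathcal N(0,1)$$
under H0–H3 together with

- **H4.** $\varphi'(0)\neq0$ and $M_0>0$.

This assertion is false in that generality, as the examples below show. The next theorem proves it in every case in which it is true, and does not need H4.

**Theorem 2.** *Assume H0–H3 and $\sigma^2(\chi)>0$, and let $(m_n)$ be any sequence of real numbers. Then $\sqrt N(\hat r-m_n)/v\Rightarrow\mathcal N(0,1)$ if and only if both of the following hold:*

*(i) $\sqrt\lambda\,(\theta-m_n)\to0$;*

*(ii) $E\big[\varepsilon^2\,\mathbf 1\{|\varepsilon|>\eta\sqrt\lambda\}\ \big|\ D\le h\big]\to0$ for every $\eta>0$.*

By (6) and (8), condition (i) holds in each of these cases:

- $m_n=\theta$ or $m_n=E\hat r$, with no further assumption.
- $m_n=r(\chi)+B_n$ and $h\sqrt\lambda$ is bounded. This is the statistic $T_n$, and it includes the bandwidths that balance squared bias and variance.
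- $m_n=r(\chi)$ and $h\sqrt\lambda\to0$. This is the setting of [6, Corollary 1].

Condition (ii) holds if $\varepsilon$ is independent of $X$, by dominated convergence. By Markov's inequality, it also holds if $E[|\varepsilon|^{2+\delta}\mid X]$ is bounded near $\chi$ for some $\delta>0$, as is assumed for example in [1].

We use the Lindeberg–Feller theorem [9, Chapter 5] in the following form. For each $n$, let $\xi_1,\dots,\xi_n$ be i.i.d. and centred, with $nE\xi_1^2\to1$. Then $\sum_i\xi_i\Rightarrow\mathcal N(0,1)$ if and only if $nE[\xi_1^2\mathbf 1\{|\xi_1|>\eta\}]\to0$ for every $\eta>0$.

*Proof of Theorem 2.* Put
$$\xi_i=\frac{\sqrt\lambda}{vs}W_i\varepsilon_i,\qquad V_n=\sum_i\xi_i,\qquad c_n=\frac{\sqrt\lambda\,(\theta-m_n)}{v}.$$
The variables $W_i(r(X_i)-\theta)$ are centred, so
$$\Big\|L-\frac1s\sum_iW_i\varepsilon_i\Big\|_2^2=\frac{n}{s^2}E\big[W^2(r(X)-\theta)^2\big]=o(1/\lambda).$$
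By (7) and (8), it follows that $EV_n^2\to1$ and
$$\big\|\sqrt\lambda\,(\hat r-m_n)/v-(V_n+c_n)\big\|_2\to0 .$$
The count $N$ has mean $\lambda$ and variance at most $\lambda$, so $N/\lambda\to1$ in probability. By Slutsky's lemma, the convergence in the theorem is equivalent to $V_n+c_n\Rightarrow\mathcal N(0,1)$.

Suppose this convergence holds. Both $V_n$ and $V_n+c_n$ are tight, so $c_n$ is bounded. Then $V_n+c_n$ is bounded in $L^2$, hence uniformly integrable, and its mean $c_n$ tends to $0$. Thus the convergence is equivalent to (i) together with $V_n\Rightarrow\mathcal N(0,1)$.

Finally, we have $K(1)\mathbf 1\{D\le h\}\le W\le\mathbf 1\{D\le h\}$ and $K(1)\lambda\le s\le\lambda$. So $|\xi_1|$ lies between two fixed positive multiples of $|\varepsilon_1|\mathbf 1\{D_1\le h\}/\sqrt\lambda$. Lindeberg's condition for this last variable is exactly (ii). Hence $V_n\Rightarrow\mathcal N(0,1)$ if and only if (ii) holds. ∎

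### Neither condition follows from H0–H4

In both examples $X$ is uniform on $(0,1)\subset\mathbb R$, $\chi=0$ and $K=\mathbf 1_{[0,1]}$. Thus $F(h)=h$, $\tau_0(t)=t$, $M_0=1/2$ and $M_1=M_2=1$. Both have $r(0)=0$, $\varphi'(0)=1$ and $\sigma^2\equiv1$. So H0–H4 hold, with $B_n=h/2$ and $v=1$.

**Example 1: condition (i) fails.** Let $r(x)=x+x^2$, let $\varepsilon$ be standard normal and independent of $X$, and take $h=n^{-1/5}$. Then $\theta=h/2+h^2/3$, so $\sqrt\lambda\,(\theta-B_n)=1/3$. Theorem 2 with $m_n=\theta$ gives $T_n\Rightarrow\mathcal N(1/3,\,1)$.

**Example 2: condition (ii) fails.** Let $r(x)=x$ and $h=n^{-1/2}$. Given $X=x$, let $\varepsilon$ equal $1/x$ or $-1/x$ with probability $x^2/2$ each, and $0$ otherwise. The probability that some $i$ has $X_i\le h$ and $\varepsilon_i\ne0$ is at most $nh^3/3$, which tends to $0$. Outside this event $0\le\hat r\le h$, so $|T_n|\le h\sqrt N$. Since $E[h^2N]=nh^3\to0$, we conclude that $T_n\to0$ in probability.

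In Example 2 we also have $h\sqrt\lambda\to0$, so [6, Corollary 1] needs condition (ii) as well. Theorem 1 still applies and gives $\lambda\operatorname{Var}\hat r\to1$.
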